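\documentclass[aps,prx,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle#2|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bias}{\textsc{Bias}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}

\begin{document}

\title{A sharp constant-depth threshold for simulating IQP circuits with amplitude-damping noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Instantaneous quantum polynomial (IQP) circuits with amplitude-damping noise are known to be classically simulable once their depth grows logarithmically with the number of qubits. We show that a constant depth suffices, and we locate the threshold. For depth $d$, damping strength $p$, and arbitrary $\ell$-local diagonal gates on any architecture, we sample the output exactly in expected linear time whenever $(\ell-1)d(1-p)^{d/2}\le 1/8$. Conversely, for weak damping and $d\ge5$, sampling to within a constant factor is classically hard whenever the same quantity is at least $96$, unless the polynomial hierarchy collapses. The critical depth is therefore $(2+o(1))\,p^{-1}\ln(\ell/p)$, and our two bounds on it differ by only $O(1/p)$. The algorithm extends to finite-temperature relaxation and to Pauli noise.
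\end{abstract}
\maketitle

\noindent
\emph{Introduction.} Sampling problems are among the simplest routes to a quantum advantage. A leading example is sampling from IQP circuits, whose gates are all diagonal~\cite{SB09}. Without noise, this task is classically hard to multiplicative error unless the polynomial hierarchy collapses~\cite{BJS11}, and hard to additive error under average-case conjectures~\cite{BMS16}. Since real devices are noisy, one wants to know at what depth a given type of noise removes this hardness.

For unital noise much is known. Bremner, Montanaro, and Shepherd simulated anti-concentrated IQP circuits with readout errors~\cite{BMS17}. Rajakumar, Watson, and Liu showed that under dephasing or depolarizing noise every IQP circuit becomes simulable at a depth $O(p^{-1}\log p^{-1})$, independent of the number of qubits $n$, and that this scaling is tight for dephasing~\cite{RWL25}. Constant-depth thresholds have since been found for other restricted gate sets~\cite{NRHG24} and for geometrically local circuits with depolarizing noise~\cite{Nelson26}.

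Non-unital noise is harder to treat. It can destroy anti-concentration~\cite{Fefferman24}, and general circuits can exploit it as a source of fresh qubits~\cite{BGH13}. A recent sampler for arbitrary gates requires strong noise and a lattice geometry~\cite{Pu26}. For IQP circuits with amplitude damping, the best result we know of is due to Shravan, Raza, and Shlosberg~\cite{SRS26}. For constant $p$ and $\ell$, they sample to total variation distance $\epsilon$ in time $O(n^3d\,\mathrm{poly}(1/\epsilon))$ at depths above roughly $4\ln(n)/\ln(1-p)^{-1}$. They conjectured that this threshold is not tight. Their method needs the whole state to be close to a low-weight subspace, which fails at constant depth. The percolation method of Ref.~\cite{RWL25} does not apply either: however deep the circuit, on average at least half of the qubits never undergo a decay event.

In this work, we prove the conjecture of Ref.~\cite{SRS26} and determine the threshold. We give an exact, linear-time sampler that works beyond a depth independent of $n$. We then show that no efficient sampler with multiplicative error exists at a depth smaller by $O(1/p)$, unless the polynomial hierarchy collapses.

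\emph{Setup.} A noisy IQP circuit $\mathcal C$ acts on $\ket{+}^{\otimes n}$ with $d$ layers. Each layer consists of diagonal unitaries on disjoint sets of at most $\ell\ge2$ qubits. It is followed on every qubit by the channel $\mathcal E_p$ with Kraus operators
\begin{equation}
K_0=\ketbra00+\sqrt{1-p}\,\ketbra11,\quad K_1=\sqrt p\,\ketbra01 .
\end{equation}
All qubits are then measured in the $X$ basis, giving $s\in\{\pm1\}^n$ with probability $P_{\mathcal C}(s)$. This is the model of Ref.~\cite{SRS26}, with all $\ell$-local diagonal gates allowed. We write
\begin{equation}
\lambda=(1-p)^{d/2},\quad \Delta=(\ell-1)d,\quad \Gamma=\ln\frac1{1-p}.
\end{equation}
Two qubits are \emph{adjacent} if some gate acts on both, so a qubit has at most $\Delta$ neighbors. A distribution $Q$ is \emph{within a factor} $c$ of $P$ if $P(s)/c\le Q(s)\le cP(s)$ for all $s$. We charge unit cost for real arithmetic and for drawing a uniform random number, and $O(\ell)$ for reading an entry of a gate.

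\emph{Results.} Both of our main theorems are governed by the product $\Delta\lambda$.

\begin{thm}\label{thm:easy}
Suppose $\Delta\lambda\le1/8$. After $O(nd)$ preprocessing, a classical algorithm samples exactly from $P_{\mathcal C}$ in expected time $O(n)$ per sample. For any $0<\epsilon\le1/2$, a variant samples within a factor $e^{\epsilon}$ of $P_{\mathcal C}$ in worst-case time $O(n\Delta\log(n/\epsilon))$.
\end{thm}

The implied constants are absolute, so $p$ and $\ell$ may depend on $n$. For example, two-qubit gates with $p=0.1$ are covered at every depth $d\ge133$, for all $n$.

\begin{thm}\label{thm:hard}
There is an absolute constant $p_0>0$ with the following property. Fix a rational $p\in(0,p_0]$, $\ell\ge2$, and $d\ge5$ such that $\Delta\lambda\ge96$ or $\lambda\ge1/e$. If a polynomial-time classical algorithm samples within a constant factor of $P_{\mathcal C}$ for all circuits with these parameters, then the polynomial hierarchy collapses to its third level. For $\ell=2$, controlled-phase gates and $Z$ rotations suffice.
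\end{thm}

As a function of $d$, the product $\Delta\lambda$ increases until $\lambda=1/e$ and decreases afterwards. For small $p$, let $d_+$ and $d_-$ be the largest real solutions of $\Delta\lambda=1/8$ and $\Delta\lambda=96$. Sampling is then easy for $d\ge d_+$ and hard for $5\le d\le d_-$. With $u=\Gamma d/2$, both equations read $u-\ln u=\ln[(\ell-1)/\Gamma]+O(1)$. Hence
\begin{equation}\label{eq:threshold}
d_\pm=\frac2\Gamma\left[\ln\frac{\ell-1}{\Gamma}+\ln\ln\frac{\ell-1}{\Gamma}+O(1)\right].
\end{equation}
Since $\Gamma=p+O(p^2)$, the gap $d_+-d_-$ is $O(1/p)$.

The proof of Theorem~\ref{thm:easy} has three steps. First, we write $P_{\mathcal C}$ as a mixture of functions whose Fourier coefficients are small and factorize. Second, we construct a bounded, unbiased estimator for their conditional probabilities. Third, we use the estimator to draw the outcomes one at a time. We then outline the proof of Theorem~\ref{thm:hard}. The remaining derivations are in the appendices.

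\emph{Conditioning on lifetimes.} Expand the state in the operators $\ketbra xy$. The \emph{path} of a qubit lists its ket and bra values $(x_t,y_t)$ when layer $t=1,\dots,d$ is applied. The gates only attach phases, and, as in Ref.~\cite{SRS26}, we use that the noise never mixes diagonal and off-diagonal operators. There are thus two kinds of path.

A \emph{diagonal} path has a lifetime $\tau\in\{0,\dots,d\}$, with $x_t=y_t=1$ for $t\le\tau$ and $x_t=y_t=0$ afterwards. Its weight is $\omega=\pi(\tau)$, where $\pi$ is the probability distribution with
\begin{equation}\label{eq:pi}
\pi(\tau\ge t)=\tfrac12(1-p)^{t-1},\qquad 1\le t\le d .
\end{equation}
A \emph{coherent} path equals $(1,0)$ throughout or $(0,1)$ throughout. On qubit $v$ its weight is $\omega=s_v\lambda/2$, where the sign comes from the measurement. The measurement also gives a factor $1/2$ per qubit, so
\begin{equation}\label{eq:paths}
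P_{\mathcal C}(s)=2^{-n}\sum_{\rm paths}\ \prod_v\omega_v\prod_{{\rm gates}\ g}g(x)\overline{g(y)} .
\end{equation}
Here $g(x)$ is the diagonal entry of $g$ at the ket values of its qubits in its layer.

Fix lifetimes $\boldsymbol\tau=(\tau_1,\dots,\tau_n)$. For a set $S$ of qubits and $x\in\{0,1\}^S$, let $\Phi(S,x)$ be the product over gates in Eq.~\eqref{eq:paths} when each $v\in S$ follows the coherent path $(x_v,1-x_v)$ and each $v\notin S$ has lifetime $\tau_v$. With $x$ uniform and $s^S=\prod_{v\in S}s_v$, define
\begin{equation}\label{eq:wZ}
w(S)=\lambda^{|S|}\,\E_x\Phi(S,x),\quad Z(A)=\sum_{S\subseteq A}w(S)s^S .
\end{equation}

\begin{lemma}\label{lem:mix}
For independent $\tau_v\sim\pi$, we have $P_{\mathcal C}(s)=\E_{\boldsymbol\tau}\,2^{-n}Z([n])$. For every $\boldsymbol\tau$, the weights are real and $w(\emptyset)=1$. If $S$ and $S'$ are disjoint and no qubit of $S$ is adjacent to one of $S'$, then $w(S\cup S')=w(S)w(S')$.
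\end{lemma}

\begin{proof}
Group the terms of Eq.~\eqref{eq:paths} by the set $S$ of coherent qubits. Since $\Phi(S,x)$ does not depend on $\tau_v$ for $v\in S$, we may average over these lifetimes too, which gives the first claim. Complementing $x$ conjugates $\Phi$, so $w$ is real. A gate that misses $S$ has equal ket and bra values and contributes $1$. No gate meets both $S$ and $S'$, so $\Phi$ and its average factorize.
\end{proof}

Thus $Z$ is the partition function of a polymer model with signed weights. Such representations, evaluated by truncated cluster expansions, underlie several simulation algorithms~\cite{YinLucas23,MannMinko23,Nelson26}. Small single-qubit coherence was also used in Ref.~\cite{Atallah22}, where the allowed coherence falls exponentially with the degree. Here we can allow $\lambda\sim1/\Delta$, and we avoid truncation altogether.

\emph{Estimating conditional probabilities.} For $v\notin A$, define $m(v,A)$ by
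\begin{equation}\label{eq:m}
Z(A\cup\{v\})=Z(A)\,\big[1+s_v\,m(v,A)\big].
\end{equation}
It depends only on the outcomes in $A$, and it will be the conditional mean of $s_v$. Set $M=1/(3\Delta+1)$. Given the outcomes in $A$, the randomized procedure $\Bias(v,A)$ works as follows.
\begin{enumerate}
\item Grow a connected set $U$ from $\{v\}$ by breadth-first search. Each qubit of $A$ is \emph{examined} once, when it is first found adjacent to $U$, and joins $U$ with probability $M$. Let $u_1,\dots,u_k$ be the examined qubits, and let $j=|U|$.
\item Draw $x\in\{0,1\}^U$ uniformly and set
\begin{equation}\label{eq:Y}
Y=\frac{(\lambda/M)^{j}}{(1-M)^{2k-j+1}}\ s^{U\setminus\{v\}}\,\mathrm{Re}\,\Phi(U,x).
\end{equation}
\item For $i=1,\dots,k$, draw $n_i\ge0$ with $\Pr[n_i=r]=(1-M)M^r$. Multiply $Y$ by $n_i$ independent copies of $-s_{u_i}\Bias(u_i,A\setminus\{u_1,\dots,u_i\})$. Finally, return $Y$.
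\end{enumerate}
Proposing connected sets by percolation is an idea of Blanca, Cannon, and Perkins~\cite{BCP22}, and exact sampling by a subcritical recursion goes back to Anand and Jerrum~\cite{AJ22}. Step 3 is a geometric series in the style of a Bernoulli factory~\cite{KO94}. Related randomized evaluations of recursions and cluster series appear in Refs.~\cite{Tree26,FastQPF}.

\begin{lemma}\label{lem:bias}
Suppose $\Delta\lambda\le1/8$. For all $\boldsymbol\tau$, $s$, $A$, and $v\notin A$, we have $Z(A)>0$. The output of $\Bias(v,A)$ satisfies $|Y|\le1$ and $M\,\E Y=m(v,A)$.
\end{lemma}

\begin{lemma}\label{lem:time}
A call to $\Bias$, including its recursive calls, takes time $O(\Delta T)$, where the random variable $T$ satisfies $\E T\le3$ and $\Pr[T>t]\le0.95^{\,t}$ for integers $t\ge0$.
\end{lemma}

These are proved in Appendices~\ref{ap:bias} and~\ref{ap:time}.

\emph{Sampling.} Draw the lifetimes $\boldsymbol\tau$. Then, for $v=1,\dots,n$ and $A=\{1,\dots,v-1\}$, proceed as follows. With probability $1-M$, choose $s_v$ uniformly. Otherwise compute $Y=\Bias(v,A)$ and set $s_v=+1$ with probability $(1+Y)/2$.

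By Lemma~\ref{lem:bias}, the conditional probability of $s_v$ is $[1+s_vm(v,A)]/2$. By Eq.~\eqref{eq:m}, the product of these probabilities is $2^{-n}Z([n])$. By Lemma~\ref{lem:mix}, the output is distributed exactly as $P_{\mathcal C}$.

Preprocessing lists the gates on each qubit and builds an alias table for $\pi$, after which a lifetime costs $O(1)$. The expected number of top-level calls is $nM<n/(3\Delta)$, and each has expected cost $O(\Delta)$. The expected total is $O(n)$.

For the worst-case variant, abort a top-level call and use $Y=0$ as soon as $T$ exceeds $t=O(\log(n/\epsilon))$. This shifts a conditional probability by at most $0.95^{\,t}M/2$. Each conditional probability is at least $(1-M)/2\ge3/8$, so $t$ can be chosen to make each one correct within a factor $e^{\epsilon/n}$. Multiplying over $v$ and averaging over $\boldsymbol\tau$ completes the proof of Theorem~\ref{thm:easy}.

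For fixed $p$, $\ell$, and $d$, the same lower bound shows that $O(\log(n/\epsilon))$ bits of precision suffice in this variant. It is therefore a polynomial-time sampler of exactly the kind that Theorem~\ref{thm:hard} excludes below $d_-$. Also, correctness uses $\Delta$ only as a bound on the number of neighbors. Taking $\Delta=n$ shows that $d\ge2\ln(8n)/\Gamma$ suffices for polynomial-time sampling with gates of \emph{any} locality.

\emph{Hardness below the threshold.} Near $d_-$, an idle qubit retains only a coherence $\lambda$ of order $1/\Delta$. We show that post-selection can restore it almost completely.

Couple an ancilla to a qubit by a controlled-phase gate, and post-select the ancilla's outcome. This can multiply the qubit's $\ket1$ amplitude by about $1+2\lambda$. If the gate is applied late in the circuit, the ancilla is almost surely in $\ket0$ and adds little noise. When $\Delta\lambda$ is a large constant, there is room for enough ancillas to double the amplitude. Using the resulting qubits as ancillas in turn, we build a tree whose root has coherence at least $\lambda^{1/3}$.

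These trees are strong enough to act on a data qubit at any time. We use them to suppress its $\ket1$ amplitude just after the start of the circuit and to amplify it again just before the end. A path that decays in between is suppressed but never amplified, so the data qubit becomes nearly noiseless. The residual noise can be converted exactly into independent bit flips, for which Fujii and Tamate proved hardness~\cite{FT16}. The full proof is in Appendices~\ref{ap:gadgets} and~\ref{ap:hard}.

\emph{Other noise channels.} A qubit channel $\mathcal E$ that commutes with conjugation by $Z$ preserves diagonal operators and satisfies $\mathcal E(\ketbra10)=\alpha\ketbra10+\beta\ketbra01$. Put $\kappa(\mathcal E)=|\alpha|+|\beta|$.

\begin{thm}\label{thm:general}
Let the input be any product state, and measure each qubit along any fixed axis in the $XY$ plane. Let each noise location carry its own channel commuting with conjugation by $Z$. If the product of the values $\kappa$ along every qubit is at most $1/(8\Delta)$, the output can be sampled exactly in expected time $O(nd)$.
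\end{thm}

The proof is in Appendix~\ref{ap:general}. For relaxation at any temperature together with dephasing, the condition reads $8\Delta e^{-t/T_2}\le1$, where $t$ is the duration of the circuit. For Pauli noise with error probability at most $1/2$, $\kappa=1-2p_Z-2\min(p_X,p_Y)$. Our condition is then the percolation condition of Ref.~\cite{RWL25} up to the factor $8$, and the expected runtime improves from $O(dn^5)$ to $O(nd)$.

\emph{Discussion.} Amplitude-damped IQP circuits become classically simulable when the surviving coherence of a qubit falls below the inverse of its number of neighbors. This happens at the depth in Eq.~\eqref{eq:threshold}, long before the state of a large system approaches the fixed point of the noise.

Theorem~\ref{thm:hard} concerns worst-case circuits and multiplicative error. It uses unrestricted connectivity and, for $\ell>2$, general $\ell$-local diagonal gates. It does not exclude sampling in total variation distance at smaller depths. For typical outcomes, the effects of different neighbors have random signs, which suggests that a condition on $\Delta\lambda^2$ might suffice for that task. This would halve the threshold, and we leave it as an open question.

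\appendix
\onecolumngrid

\section{Proof of Lemma \ref{lem:bias}}\label{ap:bias}

We use induction on $|A|$. For $A=\emptyset$ we have $Z(A)=1$. Otherwise pick $u\in A$. By Eq.~\eqref{eq:m} and the induction hypothesis, $Z(A)\ge Z(A\setminus\{u\})(1-M)>0$. Hence $m(v,A)$ is well defined. All recursive calls are made on strictly smaller sets, so the procedure halts almost surely.

\textbf{Boundedness.} Each examined qubit is a neighbor of a member of $U$, so $k\le\Delta j$ and $2k-j+1\le2\Delta j$. Also $(1-M)^{-1}=1+1/(3\Delta)$. The modulus of Eq.~\eqref{eq:Y} is therefore at most
\begin{equation}
\left[\lambda(3\Delta+1)\left(1+\frac1{3\Delta}\right)^{2\Delta}\right]^j\le\big(4e^{2/3}\Delta\lambda\big)^j\le(8\Delta\lambda)^j\le1 .
\end{equation}
The factors in step 3 have modulus at most $1$ by induction. Thus $|Y|\le1$.

\textbf{Expectation.} Let $\mathcal N[U]$ consist of $U$ and its neighbors. Split a set $S\subseteq A\cup\{v\}$ that contains $v$ into the connected component $U$ of $v$ and the remainder. The remainder is an arbitrary subset of $A\setminus\mathcal N[U]$. By Lemma~\ref{lem:mix},
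\begin{equation}\label{eq:recursion}
m(v,A)=\sum_U w(U)\,s^{U\setminus\{v\}}\,\frac{Z(A\setminus\mathcal N[U])}{Z(A)},
\end{equation}
where $U$ ranges over the connected subsets of $A\cup\{v\}$ that contain $v$.

Step 1 produces a given $U$ exactly when its $j-1$ members other than $v$ are accepted and the other examined qubits are rejected. This has probability $M^{j-1}(1-M)^{k-j+1}$, and then $\{u_1,\dots,u_k\}=A\cap\mathcal N[U]$. Write $A_i=A\setminus\{u_1,\dots,u_i\}$ and $m_i=m(u_i,A_i)$. By induction, $|m_i|\le M$, and the $i$th factor in step 3 has expectation
\begin{equation}
\sum_{r\ge0}(1-M)M^r\left(\frac{-s_{u_i}m_i}{M}\right)^r=\frac{1-M}{1+s_{u_i}m_i}=(1-M)\frac{Z(A_i)}{Z(A_{i-1})}.
\end{equation}
Given $U$, these factors are independent of each other and of $x$. Their expectations telescope to $(1-M)^kZ(A\setminus\mathcal N[U])/Z(A)$. Since $\lambda^j\,\E_x\mathrm{Re}\,\Phi(U,x)=w(U)$,
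\begin{equation}
\E Y=\sum_U\frac{M^{j-1}(1-M)^{k-j+1}(1-M)^k}{M^j(1-M)^{2k-j+1}}\,w(U)\,s^{U\setminus\{v\}}\,\frac{Z(A\setminus\mathcal N[U])}{Z(A)}=\frac{m(v,A)}{M},
\end{equation}
by Eq.~\eqref{eq:recursion}. This completes the induction. \hfill$\square$

\section{Proof of Lemma \ref{lem:time}}\label{ap:time}

Call each member of a set $U$, in the original call or in any recursive call, a \emph{node}. Let $T$ be the total number of nodes. Only gates that meet $U$ contribute to $\Phi(U,x)$. The search and the evaluation of $\Phi$ therefore cost $O(d\ell)=O(\Delta)$ per node. The set $A$ is stored as an array of flags, and a call changes and restores only the flags of the qubits that it examines. The total time is $O(\Delta T)$.

A node examines at most $\Delta$ qubits. Each examined qubit independently gives one new node with probability $M$, by joining $U$. It gives $n_i$ further nodes as the starting points of recursive calls. Thus $T$ is stochastically dominated by the size of a Galton--Watson tree whose offspring number $\xi$ is a sum of $\Delta$ Bernoulli variables and $\Delta$ geometric variables, all independent. We have
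\begin{equation}
\E\xi=\Delta M+\frac{\Delta M}{1-M}\le\frac23,\qquad
\E\left(\tfrac54\right)^{\xi}=\left(1+\frac M4\right)^{\Delta}\left(1-\frac1{12\Delta}\right)^{-\Delta}\le\frac{12}{11}e^{1/12}<0.95\cdot\frac54 .
\end{equation}
The first bound gives $\E T\le3$. If the tree has more than $t$ nodes, then its first $t$ nodes have at least $t$ children in total. Markov's inequality and the second bound give $\Pr[T>t]\le0.95^{\,t}$. \hfill$\square$

\section{Restoring coherence by post-selection}\label{ap:gadgets}

Building effective single-site weights from trees is a standard method in hardness proofs for spin systems; see, for example, Ref.~\cite{BGGS20}. Here we must also control the noise that the trees introduce, and fit them into $d$ layers.

\subsection{Gadgets}

A \emph{gadget} is a noisy circuit on a rooted tree of qubits. Its edges carry gates $C(\theta)=\mathrm{diag}(1,1,1,e^{i\theta})$, each qubit has one $Z$ rotation, and every qubit except the root is post-selected on the outcome $+1$. The gates joining a parent to at most $\ell-1$ children form one $\ell$-local diagonal gate, so they may share a layer.

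Sum Eq.~\eqref{eq:paths} over the paths of all qubits except the root. Up to a positive overall constant, this replaces the weights of the root by effective weights. We write $a(\tau)$ for lifetime $\tau$, and $sc$ and $s\bar c$ for the coherent paths $(1,0)$ and $(0,1)$, where $s$ is the root's outcome. A bare qubit has $a=\pi$ and $|c|=\lambda/2$. In all our gadgets $a\ge0$. The effective weights remain valid if further gates act on the root in layers where it is idle. The root's $Z$ rotation sets $\arg c$ freely without changing $a$ or $|c|$. Define
\begin{equation}
W=\sum_\tau a(\tau),\qquad \nu=\frac{2|c|}{W},\qquad b_t=\frac1W\sum_{\tau\ge t}a(\tau).
\end{equation}
We call $\nu$ the \emph{visibility}. For real $c$, the root's outcome probabilities are proportional to $W\pm2c$, so $\nu\le1$.

\begin{lemma}\label{lem:attach}
Take a gadget with visibility $\nu>0$ whose root is idle in layer $t$, and a real $h$ with $|h|\le2\nu$. The gadget can be attached as a child of another qubit in layer $t$ with the following effect on that qubit's weights. The weights $a(\tau)$ with $\tau\ge t$ are multiplied by $e^h$, the others are unchanged, and $|c|$ is multiplied by $e^{h/2}r$, where
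\begin{equation}
r^2\ge1-\min\left\{4b_t,\ \frac{h^2}{4\nu^2}\right\}.
\end{equation}
Here $b_t$ refers to the attached gadget. We call $h$ the \emph{gain}.
\end{lemma}

\begin{proof}
Put $\sigma=\tanh(h/2)/\nu$, so that $|\sigma|\le|h|/(2\nu)\le1$. Use the gate $C(\theta)$ with $\sin(\theta/2)=\sigma$. Give the child the phase $\arg c=-(\pi+\theta)/2$ and post-select it on $+1$. Summing over the child's paths gives a factor $F(x_t,y_t)$ that depends on the parent's values in layer $t$. In terms of the child's weights,
\begin{subequations}
\begin{align}
F(0,0)&=W+c+\bar c=W(1-\nu\sigma),\\
F(1,1)&=W+ce^{i\theta}+\bar ce^{-i\theta}=W(1+\nu\sigma),\\
F(1,0)=\overline{F(0,1)}&=W(1-b_t+b_te^{i\theta})+ce^{i\theta}+\bar c=W(1-b_t+b_te^{i\theta}).
\end{align}
\end{subequations}
Divide by the positive constant $F(0,0)$. Then $F(1,1)/F(0,0)=e^h$ and $|F(1,0)|/F(0,0)=e^{h/2}r$, with
\begin{equation}
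r^2=\frac{1-4b_t(1-b_t)\sigma^2}{1-\nu^2\sigma^2}\ge1-\min\{4b_t,\sigma^2\}.\qedhere
\end{equation}
\end{proof}

For several children these factors multiply. We bound the product $R$ of the factors $r$ using $\prod_i(1-z_i)\ge1-\sum_iz_i$ for $z_i\in[0,1]$.

\subsection{Amplifying the visibility}

\begin{lemma}\label{lem:cascade}
There is an absolute constant $\lambda_0>0$ such that, if $\lambda\le\lambda_0$, $d\ge16$, and $\Delta\lambda\ge96$, there is a gadget with $\nu\ge\lambda^{1/3}$ whose root is idle in all even layers or in all odd layers.
\end{lemma}

\begin{proof}
Call the last $\lfloor d/8\rfloor$ layers the \emph{window}. By Eq.~\eqref{eq:pi}, $\pi(\tau\ge t)\le\lambda^{7/4}$ for every $t$ in the window. The window has at least $\lfloor d/16\rfloor\ge d/32$ layers of each parity. The layers of one parity can therefore hold at least $\Delta/32\ge3/\lambda$ children of one qubit.

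Let $K$ be the least integer with $2^K\ge2\lambda^{-2/3}$. For $k=0,\dots,K$, we construct a level-$k$ gadget whose root is active only in layers congruent to $k$ modulo $2$, with its rotation in layer $1$ or $2$. It will satisfy
\begin{equation}\label{eq:induct}
\nu\ge2^{k-1}\lambda,\qquad b_t\le4^k\lambda^{7/4}\quad\text{for all $t$ in the window.}
\end{equation}
At level $0$ we take a bare qubit.

For $k<K$, take a new root and attach $N_k=\lceil2(k+1)2^{-k}/\lambda\rceil$ copies of the level-$k$ gadget, in window layers congruent to $k+1$. Since $2^k<2\lambda^{-2/3}\le1/\lambda$ for $\lambda\le1/8$, we have $N_k\le3(k+1)2^{-k}/\lambda\le3/\lambda$, so the copies fit. Give each copy the gain $h=2(k+1)\ln2/N_k$. This is at most $2^k\lambda$, so Lemma~\ref{lem:attach} applies.

The gains multiply to $e^{N_kh}=4^{k+1}$. Diagonal paths that end before the window keep their weight. The others have total weight at most $\lambda^{7/4}$ and are multiplied by factors in $[1,4^{k+1}]$. This gives the second bound in Eq.~\eqref{eq:induct} at level $k+1$, and also
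\begin{equation}
1\le W\le1+4^{k+1}\lambda^{7/4}\le1+16\lambda^{5/12}.
\end{equation}
The coherent weight is $|c|=2^{k+1}R\lambda/2$, where
\begin{equation}
R^2\ge1-4N_k4^k\lambda^{7/4}\ge1-12(k+1)2^k\lambda^{3/4}\ge1-24K\lambda^{1/12}.
\end{equation}
Since $K=O(\ln(1/\lambda))$, we have $R/W\ge1/2$ when $\lambda_0$ is small enough. Hence $\nu=2^{k+1}\lambda R/W\ge2^k\lambda$, which completes the induction. At level $K$, $\nu\ge2^{K-1}\lambda\ge\lambda^{1/3}$.
\end{proof}

\subsection{A nearly noiseless qubit}

\begin{lemma}\label{lem:data}
For every $0<\eta\le1/100$ there is $p_0>0$ such that, for all $p\le p_0$ and all $\ell,d$ as in Theorem~\ref{thm:hard}, there is a gadget whose root is idle in layers $1$ to $4$ and satisfies
\begin{equation}
a(0)=\tfrac12,\qquad a(d)=\tfrac12+O(\eta),\qquad\sum_{0<\tau<d}a(\tau)=O(\eta),\qquad|c|\ge\tfrac12-O(\eta).
\end{equation}
The implied constants are absolute. In particular, $1-O(\eta)\le\nu\le1$.
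\end{lemma}

\begin{proof}
Take $p_0\le\eta$ and put the root's rotation in layer $5$. If $pd\le13\eta$, a bare qubit has the stated properties. Assume from now on that $pd>13\eta$.

We attach copies of an auxiliary gadget, the \emph{probe}, with visibility at least $\nu_*$. Set
\begin{equation}
L=\ln\frac1\lambda,\qquad H=2L+\ln\frac1\eta,\qquad N=\left\lceil\frac{H^2}{\eta\nu_*^2}\right\rceil,\qquad J=\left\lceil\frac N{\ell-1}\right\rceil .
\end{equation}
We first show that the probe can be chosen so that $pN/(\ell-1)\le\eta$. Let $\lambda_1\le\min\{\lambda_0,1/e\}$ be a constant depending only on $\eta$.

\textbf{Case 1: $\lambda<\lambda_1$.} Then $\Delta\lambda\ge96$ by hypothesis, and $d=2L/\Gamma\ge16$ for small $p_0$. Use the probe of Lemma~\ref{lem:cascade}, with $\nu_*=\lambda^{1/3}$. Since $pd\le2L$, we have $p/(\ell-1)=pd/\Delta\le L\lambda/48$. Hence $pN/(\ell-1)\le LH^2\lambda^{1/3}/(24\eta)$. This tends to zero with $\lambda$, and we choose $\lambda_1$ so that it is at most $\eta$.

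\textbf{Case 2: $\lambda\ge\lambda_1$.} Use a bare qubit as the probe, with $\nu_*=\lambda$. Then $N$ is bounded in terms of $\eta$ alone, so $pN\le\eta$ for small $p_0$.

In both cases $pJ\le2\eta$, and so $5+4J\le13\eta/p<d$. Attach $N$ probes with gain $(\ln\eta)/N$ in the layers $6,\dots,5+2J$. Attach $N$ more with gain $H/N$ in the last $2J$ layers. These ranges are disjoint, and each has $J$ layers of the parity in which the probe's root is idle. Every gain has modulus at most $H/N\le2\nu_*$, so Lemma~\ref{lem:attach} applies and gives
\begin{equation}
R^2\ge1-2N\,\frac{H^2}{4N^2\nu_*^2}\ge1-\frac\eta2 .
\end{equation}
The gains multiply to $\eta e^H=\lambda^{-2}$. Therefore $a(0)=1/2$, $a(d)=\lambda^{-2}\pi(d)=1/[2(1-p)]$, and $|c|=R/2$.

For $0<\tau<d$ we have $\pi(\tau)=p(1-p)^{\tau-1}/2$. This weight is multiplied by at most $1$ if $\tau<5+2J$, by exactly $\eta$ if $5+2J\le\tau\le d-2J$, and by at most $\lambda^{-2}=(1-p)^{-d}$ if $\tau>d-2J$. Hence
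\begin{equation}
\sum_{0<\tau<d}a(\tau)\le\frac{p(5+2J)}2+\frac\eta2+pJ(1-p)^{-2J}=O(\eta).\qedhere
\end{equation}
\end{proof}

The size of this gadget and its gates depend only on $p$, $\ell$, $d$, and $\eta$. For rational $p$ and $\eta$, all of its weights and gate entries can be taken algebraic.

\section{Proof of Theorem \ref{thm:hard}}\label{ap:hard}

We use the post-selected threshold theorem of Fujii and Tamate (Theorem 1 of Ref.~\cite{FT16} and its proof), which builds on $\mathsf{PostBQP}=\mathsf{PP}$~\cite{Aaronson05}. We need only the case of independent errors.

\begin{fact}
There is a constant $q_0\in(0,1/2)$ such that, for every fixed $q\in(0,q_0]$, each language in $\mathsf{PP}$ is decided with bounded error by post-selection on a polynomial-time uniform family of the following experiments. Prepare $\ket+$ on the vertices of a bipartite graph $G$ of maximum degree at most $4$. Apply $CZ$ on every edge and $\mathrm{diag}(1,e^{i\phi_v})$ on every vertex, with $\phi_v$ a multiple of $\pi/4$. Measure in the $X$ basis and flip each outcome independently with probability $q$. The post-selected event and the decision bit are computed from the outcomes in polynomial time.
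\end{fact}

In Ref.~\cite{FT16} the graph is the Raussendorf--Harrington--Goyal lattice. We have deleted the qubits prepared there in $\ket0$, and written $e^{i\pi ZZ/4}$ as $CZ$ up to single-qubit phases. Let $P_0$ be the distribution of the outcomes before the flips. We reproduce $P_0$ with independent flips \emph{exactly}, using post-selected amplitude-damped circuits and classical randomness.

\textbf{The circuit.} By K\"onig's theorem, the edges of $G$ can be split efficiently into four matchings. Make each vertex the root of its own copy of the gadget of Lemma~\ref{lem:data}, and apply the $CZ$ gates of the $t$th matching in layer $t=1,\dots,4$.

These gates see a diagonal path only through its first four values, a word $z\in\{0,1\}^4$. After division by $W$, the root gives these words a probability distribution $\mu(z)$, with $\mu(0000)$ and $\mu(1111)$ both equal to $1/2+O(\eta)$. Its coherent path $(1,0)$ has weight $s_v\nu e^{i\arg c}/2$. For comparison, $P_0$ is the same path sum with \emph{ideal} weights: $1/2$ for each of $0000$ and $1111$, and $s_ve^{i\phi_v}/2$ for $(1,0)$.

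\textbf{Symmetrization.} We apply a Pauli twirl, as in Ref.~\cite{FT16}, without needing any non-diagonal gate. Draw independent uniform bits $r_v$ and set $\arg c=(-1)^{r_v}\phi_v$ at vertex $v$. After the measurement, multiply each outcome $s_u$ by $\prod_{v\sim u}(-1)^{r_v}$, where $v\sim u$ denotes adjacency in $G$.

In the path sum, change variables by complementing the ket and bra values of $v$ in layers $1$ to $4$ whenever $r_v=1$. The factor $(-1)^{x_ux_v+y_uy_v}$ of an edge changes by $(-1)^{r_v(x_u+y_u)+r_u(x_v+y_v)}$. Since $x_u+y_u$ is odd exactly when $u$ is coherent, these signs are cancelled by our change of the outcomes. The overall constants of the gadgets do not depend on $r$. After averaging over $r$, each vertex therefore has the diagonal weights $[\mu(z)+\mu(\bar z)]/2$, where $\bar z$ is the complement of $z$. Its coherent weights are $\nu$ times the ideal ones.

\textbf{The residual noise.} For each word $e$ with $e_1=0$, let $D_e$ denote the weights that give $1/2$ to each of $e$ and $\bar e$ and zero to all other paths. The symmetrized weights equal
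\begin{equation}
\nu\cdot(\text{ideal})+\sum_e f_eD_e,\qquad f_e=\mu(e)+\mu(\bar e)-\nu\,\delta_{e,0000},
\end{equation}
with $\nu+\sum_ef_e=1$ and $\sum_e|f_e|=O(\eta)$.

Replacing the ideal weights at $v$ by $D_e$ has the same effect as two operations on the outcomes. The first flips $s_v$ with probability $1/2$, which cancels the coherent paths of $v$. The second flips the outcome of the neighbor joined to $v$ in layer $t$, for each $t$ with $e_t=1$. Indeed, that edge contributes $(-1)^{z_t(x_u+y_u)}$, so complementing $z_t$ changes the sign of exactly the coherent paths of the neighbor $u$. This holds whatever weights the other vertices have.

Consequently, conditioned on successful post-selection in all gadgets, the outcomes are distributed as $P_0*\zeta_1*\cdots*\zeta_{|G|}$. Here $*$ is convolution over flip patterns, and $\zeta_v$ is a signed measure on the flips of $v$ and its at most four neighbors. It has total mass $1$ and satisfies $\|\zeta_v-\mathrm{id}\|_1=O(\eta)$, where $\mathrm{id}$ is the point mass at ``no flip''.

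\textbf{Making the flips independent.} Fix a rational $q'\in(0,q_0/5]$. Let $\beta_v$ be the distribution that flips $v$ and each of its neighbors independently with probability $q'$. For small $\eta$, the convolution inverse $\zeta_v^{-1}=\sum_{k\ge0}(\mathrm{id}-\zeta_v)^{*k}$ exists, has total mass $1$, and is within $O(\eta)$ of $\mathrm{id}$. Every entry of $\beta_v*\zeta_v^{-1}$ is thus at least $q'^5-O(\eta)$. We fix a rational $\eta$ that makes this positive, and this fixes the absolute constant $p_0$.

Now $\beta_v*\zeta_v^{-1}$ is a probability distribution. For each $v$, draw a flip pattern from it and apply the pattern to the outcomes. The result is distributed as $P_0*\beta_1*\cdots*\beta_{|G|}$, in which each bit has had at most five independent flips of probability $q'$. Add further such flips until each bit has had exactly five. We obtain $P_0$ with independent flips of probability $q=[1-(1-2q')^5]/2\le q_0$, as required.

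\textbf{Collapse.} Suppose a polynomial-time algorithm samples our circuits within a constant factor, and use it in the procedure above. The circuits have size $O(|G|)$, with gates from a fixed finite set. The flip probabilities are positive algebraic constants, so fair coins reproduce them within a factor $1+1/|G|$ each. All other steps add probabilities with nonnegative coefficients. The joint probability of the post-selected event and either decision is therefore correct within a constant factor $C$, and the conditional probabilities are correct within $C^2$.

By running independent copies on a disjoint union of graphs and taking a majority, we may assume that the error in the Fact is below $1/(3C^2)$. The classical procedure then decides the language with post-selection and error below $1/3$. Hence $\mathsf{PP}\subseteq\mathsf{PostBPP}$, which collapses the polynomial hierarchy to its third level~\cite{BJS11}. \hfill$\square$

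\section{Proof of Theorem \ref{thm:general}}\label{ap:general}

Put $\lambda=1/(8\Delta)$. Each channel preserves the diagonal and the off-diagonal subspace, so every path is again diagonal throughout or coherent throughout.

The diagonal paths of a qubit are the trajectories of a two-state Markov chain. Its initial distribution is the diagonal of the input state $\rho_v$, and its transitions are given by the channels. We draw these trajectories in place of the lifetimes, in total time $O(nd)$.

A coherent path may now switch between $(1,0)$ and $(0,1)$ at each noise location. It stays with amplitude of modulus $|\alpha|$ and switches with amplitude of modulus $|\beta|$. Apart from the common factor $1/2$, a measurement in the $XY$ plane gives $1$ on a diagonal path and $s_v$ times a phase on a coherent path. The moduli of the coherent weights of qubit $v$ sum to
\begin{equation}
\lambda_v=2\,|\langle0|\rho_v|1\rangle|\prod_{t=1}^d\kappa(\mathcal E_{v,t})\le\lambda .
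\end{equation}
If $\lambda_v>0$, a coherent path can be drawn with probability proportional to the modulus of its weight in time $O(d)$. One starts uniformly and switches with probability $|\beta|/\kappa$ at each location. If $\lambda_v=0$, any path may be used.

Let $x$ in Eqs.~\eqref{eq:wZ} and~\eqref{eq:Y} denote independent draws of this kind. For each coherent qubit, include in $\Phi$ the phase of its weight (without $s_v$) and the factor $\lambda_v/\lambda$. Then $|\Phi|\le1$. Exchanging kets and bras conjugates $\Phi$ and preserves the distribution of $x$, so $w$ is real. The rest of Lemma~\ref{lem:mix} holds with the same proof. Lemmas~\ref{lem:bias} and~\ref{lem:time} use only these properties and a cost of $O(\Delta)$ per node, so the sampler of the main text applies unchanged. \hfill$\square$

\end{document}
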